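\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{prop}[Th]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\mathrm{dvol}_g}
\newcommand{\jb}{\langle x\rangle}

\begin{document}

\title[Mean First Arrival Time with Rough Boundary]{Mean First Arrival Time of Brownian Particles on Riemannian Manifolds with Rough Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mean first arrival time of a Brownian particle at a small window, up to a vanishing error, when the boundary is not smooth. In dimension three, the mean curvature term in the expansion of Nursultanov, Tzou and Tzou is replaced by an explicit integral over all scales. The formula holds on a Lipschitz boundary under one square-integrability condition at the centre of the window. This condition covers $C^{1,\alpha}$ boundaries with $\alpha>1/2$ and almost every boundary point of a convex body, and it is optimal in terms of the modulus of continuity of the normal. At every point where a convex body has a tangent plane, we give a necessary and sufficient condition for the classical logarithmic law. Finally, for $C^{1,\alpha}$ boundaries and $C^{\alpha}$ metrics in dimension $n\ge3$, with any $\alpha>0$, we show that $\lfloor (n-2)/\alpha\rfloor$ local correction terms are sufficient and, in general, necessary.
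\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,\partial M)$ be a compact connected Riemannian manifold with non-empty Lipschitz boundary. Until Theorem \ref{th holder}, $M$ is the closure of a Lipschitz domain in a smooth Riemannian manifold of dimension three. Let $X_t$ be the diffusion generated by $\Delta_g$ and reflected at $\partial M$. A \emph{window} is a compact set $\Gamma\subset\partial M$ of positive capacity, and $\tau_\Gamma$ is the time at which $X_t$ first reaches it. The narrow escape problem asks for the behaviour of
\[
\mathbb E[\tau_\Gamma\,|\,X_0=x]\qquad\text{and}\qquad
\T(\Gamma):=\frac1{|M|^2}\int_M\mathbb E[\tau_\Gamma\,|\,X_0=x]\,\dv(x)
\]
as $\Gamma$ shrinks to a point $x^*\in\partial M$. Here $|M|$ is the volume of $M$. The problem models the search for a channel or a receptor in a cell membrane; see the survey \cite{HS}.

For a smooth boundary and the boundary geodesic disk $\Gamma_\epsilon$ of radius $\epsilon$ about $x^*$, the answer is
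\begin{equation}\label{classical}
\T(\Gamma_\epsilon)=\frac1{4\epsilon}-\frac{H}{4\pi}\log\epsilon+\mathrm{const}+o(1),
\end{equation}
where $H$ is the mean curvature at $x^*$. The first two terms were derived in \cite{SSHE,SSH}. For the Euclidean ball, the constant was found in \cite{CWS} and justified in \cite{CF}. Nursultanov, Tzou and Tzou \cite{NTT}, building on the planar analysis of \cite{AKKL}, proved \eqref{classical} on every smooth Riemannian three-manifold. They also treated elliptic windows, and their error is $O(\epsilon\log\epsilon)$.

Since then, a force field has been included in \cite{NTrT}. Lindsay, Bernoff, Grebenkov, Hoskins and Ward \cite{LBGHW} used matched asymptotics to obtain three terms for several partially reactive windows of general shape. The leading term in any dimension is proved in \cite{CLNSV}, and related eigenvalue asymptotics are in \cite{FNO}.

The three-dimensional expansions beyond leading order just cited all assume a smooth boundary. They rest on a pointwise expansion of the Neumann Green's function, obtained in \cite{NTT} by pseudodifferential calculus. This leaves open how much smoothness \eqref{classical} needs, and what takes the place of $H\log\epsilon$ when the boundary has no curvature. We answer these questions here.

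Choose normal coordinates $x=(y,z)\in\R^2\times\R$ at $x^*$ in which $M$ is locally $\{z\geq\phi(y)\}$, with $\phi$ Lipschitz and $\phi(0)=0$. Let $\D_r=\{|y|<r\}$, and fix a small $\rho>0$. We measure the roughness of the boundary by
\[
q(y):=\frac{|\nabla\phi(y)|^2+|y|^2}{|y|^3},\qquad
\omega(r):=r+\|\nabla\phi\|_{L^\infty(\D_r)},
\]
\[
Q(\epsilon):=\int_{\D_\rho}q(y)\min\Big(1,\frac{|y|}{\epsilon}\Big)^2dy,\qquad
E_p(\epsilon):=\int_{\D_\rho}q(y)\min\Big(1,\frac{\epsilon}{|y|}\Big)^p dy,\quad p=1,2 .
\]
The main hypothesis concerns the single point $x^*$:
\begin{equation}\label{H}
\int_{\D_\rho}\frac{|\nabla\phi(y)|^2}{|y|^3}\,dy<\infty .
\end{equation}
It implies that $E_p(\epsilon)\to0$. Throughout, $\epsilon$ is small, and constants may depend on $M$, $x^*$ and the coordinates, but not on $\epsilon$ or the window.

Let $N$ be the Neumann Green's function normalized by
\[
-\Delta_gN(\cdot,x')=\delta_{x'}-|M|^{-1},\qquad \partial_\nu N(\cdot,x')=0,\qquad \int_MN(\cdot,x')\,\dv=0 .
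\]
The dependence on the starting point separates from the rest of the problem.

\begin{prop}\label{prop start}
There is $\beta>0$ such that, for every window $\Gamma$ within distance $\epsilon$ of $x^*$,
\[
\mathbb E[\tau_\Gamma\,|\,X_0=x]=|M|\,\T(\Gamma)-|M|\,N(x,x^*)+r_\Gamma(x),
\]
with $r_\Gamma=O(\epsilon^\beta)$ uniformly on compact subsets of $M\setminus\{x^*\}$. Under \eqref{H} one may take $\beta=1$. The same bound holds in every $C^k$ norm on those compact subsets near which $\partial M$ is smooth.
\end{prop}

It remains to expand $\T(\Gamma)$, and we begin with the disk. Define the \emph{mean curvature at scale $r$}, for almost every $r$, by
\[
h(r):=\frac1{2\pi r^2}\int_{|y|=r}\partial_r\phi\,ds .
\]
For $\phi\in C^2$ this is the average of $\frac12\Delta\phi$ over $\D_r$. Put
\begin{equation}\label{Lambda disk}
\Lambda(\epsilon):=\frac1{4\pi}\int_0^\rho h(r)\,k\Big(\frac r\epsilon\Big)\frac{dr}r,\qquad
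k(t):=-t^2\log\big(1-\min(t,t^{-1})^2\big).
\end{equation}

\begin{Th}\label{th disk}
Let $\partial M$ be Lipschitz, and let $\Gamma_\epsilon$ be the closed disk of radius $\epsilon$ about $x^*$ for the intrinsic distance of $\partial M$.

i) With no further hypothesis,
\[
\Big|\T(\Gamma_\epsilon)-\frac1{4\epsilon}-\Lambda(\epsilon)\Big|\le C\,Q(\epsilon).
\]

ii) If \eqref{H} holds, there is a constant $R^*$, given in terms of $N$ by \eqref{Rstar}, such that
\[
\T(\Gamma_\epsilon)=\frac1{4\epsilon}+\Lambda(\epsilon)+R^*+O\big(E_2(\epsilon)\big).
\]
\end{Th}

Suppose that $|\nabla\phi(y)|\le C|y|^\alpha$, as on a $C^{1,\alpha}$ boundary. For $\frac12<\alpha\le1$, part ii) applies with error $O(\epsilon^{2\alpha-1})$. By Alexandrov's theorem, the case $\alpha=1$ occurs at almost every boundary point of an arbitrary convex body, and the error is then $O(\epsilon)$. The second term need not be logarithmic. For $\phi=c|y|^{1+\alpha}$ with $\frac12<\alpha<1$, formula \eqref{mellin} below gives
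\[
\T(\Gamma_\epsilon)=\frac1{4\epsilon}+c\Big(\frac14\tan\frac{\pi\alpha}2+\frac1{2\pi(1+\alpha)}\Big)\epsilon^{\alpha-1}+\mathrm{const}+O(\epsilon^{2\alpha-1}).
\]

We turn to windows of arbitrary shape. For a compact set $K\subset\overline{\D_\epsilon}$ of positive Newtonian capacity, let $\Gamma_K=\{(y,\phi(y)):y\in K\}$. Let $\mu_K$ be the equilibrium probability measure of $K$, and put
\[
\I(K):=\iint\frac{d\mu_K(s)\,d\mu_K(t)}{2\pi|s-t|},\qquad
\Lambda(K):=\iint L(s,t)\,d\mu_K(s)\,d\mu_K(t),
\]
\begin{equation}\label{kernel}
L(s,t):=\frac1{4\pi^2}\int_{\D_\rho}\frac{(2y-s-t)\cdot\nabla\phi(y)}{|y-s|\,|y-t|\,(|y-s|+|y-t|)^2}\,dy .
\end{equation}

\begin{Th}\label{th general}
Let $K\subset\overline{\D_\epsilon}$ be as above. Let $p=2$ if $K=-K$, and $p=1$ otherwise.

i) With no further hypothesis,
\[
|\T(\Gamma_K)-\I(K)-\Lambda(K)|\le C\big(Q(\epsilon)+\omega(4\epsilon)^2\,\I(K)\big).
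\]

ii) If \eqref{H} holds, then with the same $R^*$ as in Theorem \ref{th disk},
\[
|\T(\Gamma_K)-\I(K)-\Lambda(K)-R^*|\le C\big(E_p(\epsilon)+\omega(4\epsilon)^2\,\I(K)\big).
\]

iii) If $K$ is a union of closed disks of radius $\theta\epsilon$, for example an ellipse of fixed shape, then the term $\omega(4\epsilon)^2\I(K)$ can be omitted from both estimates. The constant $C$ then depends on $\theta$.
\end{Th}

The classical formula follows when the boundary is close to a paraboloid at $x^*$.

\begin{cor}\label{cor classical}
Suppose that $|\nabla\phi(y)-(\lambda_1y_1,\lambda_2y_2)|\le|y|\,\eta(|y|)$, where $\eta$ is nondecreasing and $\int_0^\rho\eta(r)\,dr/r<\infty$. Let $H=(\lambda_1+\lambda_2)/2$. There is a constant $R^\sharp$ such that, for every fixed compact $K\subset\overline{\D_1}$ of positive capacity,
\begin{align*}
\T(\Gamma_{\epsilon K})={}&\frac{\I(K)}\epsilon-\frac H{4\pi}\log\epsilon+R^\sharp-\frac H{4\pi}\iint\log|s-t|\,d\mu_K\,d\mu_K\\
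&+\frac{\lambda_1-\lambda_2}{16\pi}\iint\frac{(s_1-t_1)^2-(s_2-t_2)^2}{|s-t|^2}\,d\mu_K\,d\mu_K+o(1).
\end{align*}
If $\phi\in C^{3,1}$ and $K=-K$, the error is $O(\epsilon)$.
\end{cor}

On a smooth boundary, a geodesic ellipse lies between the windows $\Gamma_{(1\pm C\epsilon^2)\epsilon K}$, where $K$ is the corresponding flat ellipse. Since $\T$ is monotone, Corollary \ref{cor classical} and Proposition \ref{prop start} recover Theorems 1.2 and 1.3 of \cite{NTT}, with error $O(\epsilon)$ in place of $O(\epsilon\log\epsilon)$. In the notation of that paper, the case of the disk identifies $R^\sharp$ as $R(x^*,x^*)-2F(x^*)/|M|+|M|^{-2}\int_MF$. As $R^\sharp$ does not depend on $K$, the factor $a$ in front of $R(x^*,x^*)$ in the arXiv version of \cite[Theorem 1.3]{NTT} should be omitted.

For two large classes of boundaries we can say exactly when \eqref{classical} holds. The first contains all $C^{1,1}$ boundaries. The second contains every convex body, at every point with a tangent plane; there \eqref{H} is not assumed.

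\begin{Th}\label{th criterion}
Assume one of the following:
\begin{itemize}
\item[(a)] $|\nabla\phi(y)|\le C|y|$;
\item[(b)] $\phi+C|y|^2$ is convex for some $C$, and $\phi$ is differentiable at $0$ with $\nabla\phi(0)=0$.
\end{itemize}
Let $H\in\R$. Then \eqref{classical} holds if and only if the improper integral
\begin{equation}\label{criterion}
\int_0^\rho\big(h(r)-H\big)\frac{dr}r
\end{equation}
converges.
\end{Th}

In particular, \eqref{classical} can fail on a convex $C^2$ boundary. An example is $\phi=|y|^2/\log(1/|y|)$, for which $\Lambda(\epsilon)\sim\frac1{2\pi}\log\log(1/\epsilon)$.

The next result shows that \eqref{H} cannot be weakened in terms of a modulus of continuity, and that the bound in Theorem \ref{th disk} i) is attained.

\begin{Th}\label{th sharp}
i) Let $\varpi$ be a concave modulus of continuity with $\int_0^1\varpi(r)^2r^{-2}dr=\infty$. There is a bounded $C^1$ domain in $\R^3$ with $|\nabla\phi(y)|\le C\varpi(|y|)$ and $h\equiv0$, for which $\T(\Gamma_\epsilon)-\frac1{4\epsilon}\to+\infty$.

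ii) For each $0<\alpha\le\frac12$ there is a bounded $C^{1,\alpha}$ domain in $\R^3$ with $h\equiv0$ and
\[
\limsup_{\epsilon\to0}\ \Big(\T(\Gamma_\epsilon)-\frac1{4\epsilon}\Big)\Big/\int_\epsilon^1r^{2\alpha-2}dr>0 .
\]
\end{Th}

Below the exponent $\frac12$, terms that are nonlinear in $\phi$ therefore appear. Our last theorem supplies all of them, in every dimension, and allows the metric to be rough as well.

Let $M$ be a compact connected Lipschitz manifold with boundary, of dimension $n\ge3$, with a bounded, measurable, uniformly positive metric. Let $\Psi$ be a bi-Lipschitz boundary chart on the half ball of radius $\rho$ in $\R^n_+$, with $\Psi(0)=x^*$. In this chart write $\sqrt{\det g}\,g^{-1}=\Id+B$, and let $B^\circ=B\,1_{|x|<\rho/4}$.

For a compact set $K\subset\overline{\D_\epsilon}\subset\R^{n-1}$ of positive capacity, let $U_K$ be its equilibrium potential of unit flux in $\R^n_+$, and let $\I(K)=\|\nabla U_K\|_{L^2}^2$. Let $\Pi_K$ be the orthogonal projection of $L^2(\R^n_+;\R^n)$ onto the gradients of functions that are constant on $K$. Put
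\[
\Lambda_j(K):=\big\langle\nabla U_K,(-\Pi_KB^\circ)^j\nabla U_K\big\rangle .
\]
This term is homogeneous of degree $j$ in $B$, and it involves only the Laplacian of the flat half space.

\begin{Th}\label{th holder}
i) Suppose that $|B(x)|\le C|x|^\alpha$ for some $\alpha>0$. There is a constant $R^\circ$ such that, as $\epsilon\to0$,
\begin{equation}\label{holder exp}
\T(\Psi(K))=\I(K)+\sum_{1\le j\le(n-2)/\alpha}\Lambda_j(K)+R^\circ+o(1),
\end{equation}
uniformly over all $K\subset\overline{\D_\epsilon}$ with $\I(K)\le C_0\epsilon^{2-n}$, for any fixed $C_0$. Moreover, $\Lambda_j=O(\epsilon^{j\alpha+2-n})$ if $j\alpha<n-2$, and $\Lambda_j=O(|\log\epsilon|)$ if $j\alpha=n-2$.

ii) For each $1\le j\le(n-2)/\alpha$ there is a metric as in i) for which $|\Lambda_j(\overline{\D_\epsilon})|\to\infty$.

iii) For an arbitrary metric of the class above, dilate the chart so that $\|B\|_{L^\infty}<1$. Then \eqref{holder exp} holds with the convergent sum over all $j\ge1$, uniformly over all $K\subset\overline{\D_\epsilon}$.
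\end{Th}

Part i) applies at every boundary point of a $C^{1,\alpha}$ manifold with a $C^\alpha$ metric. The first assertion of Proposition \ref{prop start} also holds in the setting of Theorem \ref{th holder}. We do not have closed formulas for $\Lambda_j$ when $j\ge2$. We treat one perfectly absorbing window only.

Our method is variational and uses no pointwise expansion of $N$. We insert the flat equilibrium potential into the Dirichlet principle, and the error is then exactly the square of the norm of a residual. Several ingredients are classical. The term $\Lambda$ is a Hadamard variation, evaluated by Rellich's identity. It corresponds to the first-order term in the expansion of the Dirichlet-to-Neumann map in \cite{CS}. The terms $\Lambda_j$ have the form of the weak-contrast series for composites \cite{Milton}. Asymptotic formulas that integrate the linear part of a perturbation, under a square-Dini condition on the rest, appear in \cite{KM,MM}. Those formulas have a small relative error. We need a small absolute error in a quantity of size $\epsilon^{-1}$, uniformly up to the edge of the window, and this is what leads to \eqref{H}.

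Section 2 sets up the variational problem and proves the estimates we need. Section 3 proves Proposition \ref{prop start}, and Section 4 computes the linear term. Theorems \ref{th disk} and \ref{th general} and Corollary \ref{cor classical} are proved in Section 5. Section 6 contains the proofs of Theorems \ref{th criterion} and \ref{th sharp}, and Section 7 that of Theorem \ref{th holder}.

\section{Overview of the Variational Setting}

\subsection{Basic Definitions}
In this subsection $n\ge3$, and $M$ and $\Psi$ are as in Theorem \ref{th holder}. We write $\B_r=\{x\in\R^n_+:|x|<r\}$ and $A=\Id+B$. Functions near $x^*$ are identified with their pullbacks by $\Psi$. Integrals with no indicated measure are Lebesgue integrals in the half space. We fix $\chi\in C_c^\infty(\{|x|<\rho/2\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le\rho/4\}$.

Let $\E(u,v)=\int_Mg(du,dv)\,\dv$ and $\E(v)=\E(v,v)$, and let $\bar v$ be the mean of $v$ over $M$. We use quasi-continuous representatives, and conditions imposed on a compact set are meant quasi-everywhere. Reflected Brownian motion is the diffusion associated with the Dirichlet form $(\E,H^1(M))$; see \cite{BH} and \cite[Chapter 4]{FOT}. The function $u=\mathbb E[\tau_\Gamma|X_0=\cdot\,]$ is the element of $H^1(M)$ that vanishes on $\Gamma$ and satisfies $\E(u,v)=\int_Mv\,\dv$ for all $v$ vanishing on $\Gamma$.

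Put $W=(\bar u-u)/|M|$. Then $\overline W=0$, $W=\T(\Gamma)$ on $\Gamma$, and
\begin{equation}\label{W}
\E(W,v)=\int v\,d\nu_\Gamma-\bar v,\qquad v\in H^1(M).
\end{equation}
Here $\nu_\Gamma$ is a probability measure on $\Gamma$, the law of the arrival point for a uniformly distributed start. Let $X_\Gamma$ be the space of $v\in H^1(M)$ that are constant on $\Gamma$. By \eqref{W},
\[
\T(\Gamma)=\max_{v\in X_\Gamma}\big[2(v|_\Gamma-\bar v)-\E(v)\big].
\]
In particular, $\T$ decreases when $\Gamma$ grows. For any $Y\in X_\Gamma$, replacing $v$ by $Y+v$ gives
\begin{equation}\label{shift}
\T(\Gamma)=2(Y|_\Gamma-\overline Y)-\E(Y)+\max_{v\in X_\Gamma}\big[2\big(v|_\Gamma-\bar v-\E(Y,v)\big)-\E(v)\big].
\end{equation}
For a functional $\ell$ on $H^1(M)$ that vanishes on constants, $\|\ell\|$ denotes its norm with respect to $\E^{1/2}$.

\begin{lemma}\label{lem max}
Let $\ell$ and $\ell_0=\E(w,\cdot)$ be bounded functionals on $H^1(M)$ that vanish on constants, and let $d=\ell-\ell_0$. Let $X\subset H^1(M)$ be a subspace containing all functions that are constant on $\B_{3\epsilon/2}$. Then
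\[
\Big|\sup_{v\in X}\big[2\ell(v)-\E(v)\big]-\E(w)\Big|\le2|d(w)|+C\|d\|^2+C\int_{\B_{2\epsilon}}|\nabla w|^2 .
\]
\end{lemma}

\begin{proof}
For $v=w+v'$ we have
\[
2\ell(v)-\E(v)=\E(w)+2d(w)+2d(v')-\E(v').
\]
The last two terms together are at most $\|d\|^2$, which gives the upper bound. For the lower bound take $v'=-\psi\,(w-c)$. Here $c$ is the mean of $w$ on $\B_{2\epsilon}$, and $\psi$ is a cutoff equal to $1$ on $\B_{3\epsilon/2}$ and to $0$ outside $\B_{2\epsilon}$, with $|\nabla\psi|\le C/\epsilon$. Then $v\in X$, and $\E(v')\le C\int_{\B_{2\epsilon}}|\nabla w|^2$ by Poincar\'e's inequality.
\end{proof}

Let $\Phi=c_n|x|^{2-n}$ be the fundamental solution with unit flux through half spheres, so that $c_3=1/2\pi$. Let $\dot H^1$ be the space of $v\in L^{2n/(n-2)}(\R^n_+)$ with $\nabla v\in L^2$. The equilibrium potential is $U=U_K=\Phi*\mu_K$. By classical potential theory \cite{Landkof}, $0<U\le\I(K)$, $U=\I(K)$ on $K$, and
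\begin{equation}\label{flat}
\int\nabla U\cdot\nabla v=\int v\,d\mu_K,\qquad v\in\dot H^1 .
\end{equation}
Put $m_\epsilon(x)=\min(1,\epsilon/|x|)$, and let $p$ be as in Theorem \ref{th general}. Taylor's formula gives
\begin{equation}\label{far}
|\nabla^i(U-\Phi)(x)|\le C|x|^{2-n-i}m_\epsilon(x)^p,\qquad |x|\ge2\epsilon,\quad i=0,1 .
\end{equation}
Since $\nabla\Phi$ is locally integrable, we also have $\|U-\Phi\|_{L^1(\B_\rho)}\le C\epsilon$.

\begin{lemma}\label{lem neutral}
Let $Z\in\dot H^1$ be orthogonal to all functions that are constant on $\overline{\D_\epsilon}$. Then $\int_{|x|>r}|\nabla Z|^2\le(\epsilon/r)^n\int|\nabla Z|^2$ for $r\ge\epsilon$. Consequently $\int m_\epsilon^{-2\beta}|\nabla Z|^2\le C_\beta\int|\nabla Z|^2$ for $\beta<n/2$.
\end{lemma}

\begin{proof}
The even extension of $Z$ is harmonic in $|x|>\epsilon$. Testing with a cutoff shows that it has zero flux. Its expansion in spherical harmonics therefore contains only degrees $l\ge1$, and the energy outside radius $r$ of the term of degree $l$ is proportional to $r^{2-n-2l}$. The second assertion follows by summing over dyadic shells.
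\end{proof}

\subsection{Coordinate Calculations}\label{sec chart}
From here until the end of Section 6, $n=3$. We flatten the boundary by the standard mollified map (see \cite{Dahlberg})
\[
\Psi(y,z)=\big(y,z+\tilde\phi(y,z)\big),\qquad \tilde\phi(y,z)=\int\phi(y-\delta zt)\,\zeta(t)\,dt .
\]
Here $\zeta\in C_c^\infty(\D_1)$ is a probability density, and $\delta\le1$ is so small that $|\partial_z\tilde\phi|\le\frac12$. Then $\Psi$ is bi-Lipschitz and $\Psi(K)=\Gamma_K$. Moreover, $|\nabla\tilde\phi(y,z)|$ is at most a constant times the mean of $|\nabla\phi|$ over the disk of radius $\delta z$ about $y$.

In normal coordinates the matrix $a=\sqrt{\det g}\,g^{-1}$ equals $\Id+O(|x|^2)$. We have
\[
A=\det D\Psi\,(D\Psi)^{-1}(a\circ\Psi)(D\Psi)^{-T},\qquad D\Psi=\Id+e_3\nabla\tilde\phi^{\,T}.
\]
Put $\gamma:=|\nabla\tilde\phi|+|x|$ on $\B_{\rho/2}$, and $\gamma:=0$ elsewhere. On $\B_{\rho/2}$ we obtain
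\begin{equation}\label{B}
B=B_1+B_2,\qquad B_1=\partial_z\tilde\phi\,\Id-e_3\nabla\tilde\phi^{\,T}-\nabla\tilde\phi\,e_3^T,\qquad |B|\le C\gamma,\quad|B_2|\le C\gamma^2 .
\end{equation}
Jensen's inequality on each horizontal slice gives
\begin{equation}\label{slice}
\int_{\B_r}\gamma^2\le Cr\int_{\D_{2r}}|y|^3q(y)\,dy,\qquad r\le\rho/2 .
\end{equation}
Summing over dyadic $r$, we obtain
\begin{equation}\label{weights}
\int\frac{\gamma^2}{(|x|+\epsilon)^4}\le CQ(\epsilon),\qquad \int\frac{\gamma^2m_\epsilon^p}{|x|^4}\le CE_p(\epsilon).
\end{equation}
Note also that $Q(\epsilon)\ge c$ and $E_1(\epsilon)\ge E_2(\epsilon)\ge c\epsilon$, with $c>0$.

\subsection{Energy Estimates}
The gradient of $U_K$ is unbounded at the edge of the window. Its interaction with the roughness of the boundary is measured by
\[
\Sigma(K):=\int_{\B_{2\epsilon}}\gamma^2|\nabla U_K|^2 .
\]

\begin{lemma}\label{lem carleson}
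We always have $\Sigma(K)\le C\omega(4\epsilon)^2\I(K)$. If $K$ is a union of closed disks of radius $\theta\epsilon$, then
\[
\Sigma(K)\le C_\theta\,\epsilon^{-3}\int_{\D_{4\epsilon}}|y|^3q(y)\,dy\le C_\theta\min\big(Q(\epsilon),E_2(\epsilon)\big).
\]
\end{lemma}

\begin{proof}
The first bound holds because $\gamma\le C\omega(4\epsilon)$ on $\B_{2\epsilon}$. For the second, note that $\I(K)\le1/(4\theta\epsilon)$. The term $|x|$ in $\gamma$ thus contributes $O(\epsilon)$, which is admissible. To treat $\nabla\tilde\phi$, rescale so that $\epsilon=1$.

The even extension of $v=1-U_K/\I(K)$ is nonnegative and subharmonic in $\R^3$, and harmonic off $K$. By the maximum principle, it is at most the corresponding function for any disk contained in $K$. For a disk of radius $\theta$ that function is $\frac2\pi\arccos\frac{2\theta}{r_1+r_2}$, where $r_1$ and $r_2$ are the least and greatest distances to the rim. Hence
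\[
v\le C_\theta\operatorname{dist}(\cdot,K)^{1/2}.
\]
It follows that $\int_{|x-x_0|<r}|\nabla v|^2\le C_\theta r^2$ for all $x_0$ and $r$. Indeed, if $\operatorname{dist}(x_0,K)\le2r$ this is Caccioppoli's inequality, and otherwise it follows from the gradient estimate for harmonic functions.

So $|\nabla U_K|^2dx$ is a Carleson measure on $\R^3_+$. Carleson's embedding theorem \cite[Chapter II]{Stein} bounds $\int_{\B_2}|\nabla\tilde\phi|^2|\nabla U_K|^2$ by the squared $L^2(\R^2)$ norm of the nontangential maximal function of $1_{\B_2}\nabla\tilde\phi$. That function is at most a constant times the Hardy--Littlewood maximal function of $1_{\D_4}\nabla\phi$. The maximal theorem and rescaling complete the proof.
\end{proof}

In the next two lemmas, equations in a half ball carry the natural boundary condition on its flat part.

\begin{lemma}\label{lem decay}
Assume \eqref{H}. Let $-\operatorname{div}A\nabla v=F$ in $\B_R$, where $R\le\rho/2$ and $F\in L^\infty$. Let $e(r)=\int_{\B_r}|\nabla v|^2$. Then
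\[
e(r)\le C(r/R)^3\big(e(R)+R^5\|F\|_\infty^2\big),\qquad r\le R .
\]
\end{lemma}

\begin{proof}
By even reflection we may work in full balls. Let $a(r)$ be the root mean square of $|\nabla v|$ on the ball of radius $r$. By \eqref{slice} and \eqref{H}, the mean of $|B|^2$ on that ball is $O(r)$.

Meyers' theorem \cite{Meyers} gives $s>2$ such that the $L^s$ mean of $|\nabla v|$ on the same ball is at most $C(a(2r)+r\|F\|_\infty)$. As $B$ is bounded, H\"older's inequality shows that the root mean square of $|B\nabla v|$ is at most $Cr^\sigma(a(2r)+r\|F\|_\infty)$, for some $\sigma>0$.

Let $v_0$ be harmonic in the ball of radius $r$, with the boundary values of $v$. Then
\[
\|\nabla(v-v_0)\|_{L^2}\le\|B\nabla v\|_{L^2}+Cr^{5/2}\|F\|_\infty .
\]
The function $|\nabla v_0|^2$ is subharmonic, and $v_0$ has no more energy than $v$. Therefore
\[
a(r/2)\le a(r)+Cr^\sigma a(2r)+Cr\|F\|_\infty,\qquad r\le R/2 .
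\]
Iterating along $r=2^{-j}R$ gives $a(r)\le C(a(R)+R\|F\|_\infty)$.
\end{proof}

\begin{lemma}\label{lem weighted}
Assume \eqref{H}. Let $w\in H^1(\B_{\rho/2})$ satisfy $-\operatorname{div}(A\nabla w-f)=F$ in $\B_{\rho/4}$, where $|f|\le C\gamma|x|^{-2}$ and $F\in L^\infty$. Then
\[
\int_{\B_{\rho/2}}m_\epsilon^p|\nabla w|^2\le C_wE_p(\epsilon),\qquad p=1,2 .
\]
\end{lemma}

\begin{proof}
Let $e(r)=\int_{\B_r}|\nabla w|^2$ and $r\le r_0:=\rho/4$. Subtract from $w$ the solution of $\operatorname{div}(A\nabla w_1-f)=0$ in $\B_r$ that vanishes on the half sphere. Lemma \ref{lem decay} applies to the difference and gives, for $0<\theta<1$,
\[
e(\theta r)\le C\theta^3\big(e(r)+r^5\big)+C\int_{\B_r}|f|^2 .
\]
Multiply by $\theta^{-p}r^{-p-1}$ and integrate over $(\epsilon/\theta,r_0)$. The finite quantity $P=\int_\epsilon^{r_0}e(r)r^{-p-1}dr$ then satisfies
\[
P\le C\theta^{3-p}P+C_\theta+C_\theta\int_\epsilon^{r_0}\Big(\int_{\B_r}|f|^2\Big)\frac{dr}{r^{p+1}} .
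\]
Fix $\theta$ so small that the first term can be absorbed. Since $m_\epsilon(x)^p=p\epsilon^p\int_{\max(\epsilon,|x|)}^\infty r^{-p-1}dr$, we conclude that
\[
\int_{\B_{\rho/2}}m_\epsilon^p|\nabla w|^2\le C\epsilon^p+C\int_{\B_{r_0}}m_\epsilon^p|f|^2 .
\]
Now apply \eqref{weights}.
\end{proof}

\section{Proof of Proposition \ref{prop start}}

For $f\in L^\infty(M)$, let $v_f$ be the solution of mean zero of
\[
\E(v_f,v)=\int_Mf(v-\bar v)\,\dv,\qquad v\in H^1(M).
\]
By even reflection and the De Giorgi--Nash theorem \cite[Chapter 8]{GT}, $v_f$ is H\"older continuous on $M$. The Green's function is characterized by $\int_MfN(\cdot,x')\,\dv=v_f(x')$. By \eqref{W},
\[
\int_Mf\,\big(W-N(\cdot,x^*)\big)\,\dv=\int\big(v_f-v_f(x^*)\big)\,d\nu_\Gamma .
\]

Suppose that $f$ vanishes in a fixed neighbourhood $O$ of $x^*$. In $O$ we have $\Delta_gv_f=\bar f$, and $\E(v_f)^{1/2}+|\bar f|\le C\|f\|_{L^2}$. The local H\"older estimate bounds the right side above by $C\epsilon^\beta\|f\|_{L^2}$. Under \eqref{H}, Lemma \ref{lem decay} gives $\int_{\B_r}|\nabla v_f|^2\le Cr^3\|f\|_{L^2}^2$. Poincar\'e's inequality and the local boundedness estimate then bound the oscillation of $v_f$ on $\B_r$ by $Cr\|f\|_{L^2}$, so that we may take $\beta=1$.

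By duality, $\|W-N(\cdot,x^*)\|_{L^2(M\setminus O)}\le C\epsilon^\beta$. Away from $\Gamma\cup\{x^*\}$ this difference is harmonic, with zero Neumann data. Local elliptic estimates give the uniform bound, and also the $C^k$ bounds where the boundary is smooth. Since $u=|M|(\T(\Gamma)-W)$, the proposition follows. The proof of its first assertion applies without change in the setting of Theorem \ref{th holder}. \qed

\section{Computing the Linear Term}

\subsection{A Rellich Identity}
For $U=U_K$ put
\[
S=S(U):=2\,\partial_zU\,\nabla U-|\nabla U|^2e_3 .
\]
This field is integrable on $\R^3_+$. It is divergence free there because $U$ is harmonic. By \eqref{B},
\begin{equation}\label{B1}
-B_1\nabla U\cdot\nabla U=\nabla\tilde\phi\cdot S .
\end{equation}

We use the word \emph{regular} for a finite linear combination $t(U)$ of the following terms, with coefficients independent of $K$ and $\epsilon$:
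\begin{itemize}
\item the mean $\overline{\chi U}$;
\item integrals over $\B_\rho\setminus\B_{\rho/4}$ of quadratic forms in $(U,\nabla U)$ with bounded coefficients;
\item integrals over $\R^3_+\setminus\B_{\rho/4}$ of quadratic forms in $\nabla U$ with bounded coefficients.
\end{itemize}
By \eqref{far} and the $L^1$ bound that follows it, every regular term satisfies
\begin{equation}\label{regular}
t(U)=t(\Phi)+O(\epsilon).
\end{equation}

\begin{lemma}\label{lem linear}
We have
\begin{equation}\label{Lambda S}
\Lambda(K)=\int_{\D_\rho\times(0,\infty)}2\,\partial_zU\;\nabla_yU\cdot\nabla\phi(y)\,dy\,dz .
\end{equation}
Moreover, the difference $\int\chi^2\nabla\tilde\phi\cdot S-\Lambda(K)$ is regular.
\end{lemma}

\begin{proof}
Write $\Phi_s=\Phi(\cdot-s)$. Since $\int|\nabla\Phi_s||\nabla\Phi_t|=C/|s-t|$ and $\I(K)<\infty$, we may insert $U=\int\Phi_s\,d\mu_K(s)$ on the right of \eqref{Lambda S} and use Fubini's theorem. With $a=|y-s|$ and $b=|y-t|$,
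\[
\int_0^\infty\big(\partial_z\Phi_s\nabla_y\Phi_t+\partial_z\Phi_t\nabla_y\Phi_s\big)dz
=\frac{2y-s-t}{4\pi^2}\int_0^\infty\frac{z\,dz}{(a^2+z^2)^{3/2}(b^2+z^2)^{3/2}} .
\]
The last integral equals $1/(ab(a+b)^2)$. In view of \eqref{kernel}, this proves \eqref{Lambda S}.

The function $\psi=\chi^2(\tilde\phi-\phi)$ is Lipschitz, has compact support, and vanishes on $z=0$. Multiplying it by $\min(1,(z/\sigma-1)_+)$ changes its gradient by a uniformly bounded function supported in $z\le2\sigma$. As $S$ is integrable and divergence free, letting $\sigma\to0$ gives $\int\nabla\psi\cdot S=0$. Hence
\[
\int\chi^2\nabla\tilde\phi\cdot S=\int\chi^2\nabla\phi\cdot S-\int(\tilde\phi-\phi)\nabla(\chi^2)\cdot S .
\]
The last term is regular. By \eqref{Lambda S}, so is $\int\chi^2\nabla\phi\cdot S-\Lambda(K)$.
\end{proof}

\subsection{Explicit Formulas for the Disk}

\begin{lemma}\label{lem disk}
We have $\I(\overline{\D_\epsilon})=1/(4\epsilon)$ and $\Lambda(\overline{\D_\epsilon})=\Lambda(\epsilon)$.
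\end{lemma}

\begin{proof}
On $z=0$, with $r=|y|$, the equilibrium potential of the disk satisfies
\begin{align*}
U&=\frac1{4\epsilon},& \partial_zU&=-\frac1{2\pi\epsilon\sqrt{\epsilon^2-r^2}}&&(r<\epsilon),\\
U&=\frac1{2\pi\epsilon}\arcsin\frac\epsilon r,& \partial_zU&=0&&(r>\epsilon).
\end{align*}
Let $J(r)$ be the outward flux of $S$ through the half cylinder $\{|y|=r,\ z>0\}$. By rotational symmetry, \eqref{Lambda S} equals $\int_0^\rho r\,h(r)J(r)\,dr$.

Apply the divergence theorem inside the cylinder if $r<\epsilon$, and outside it if $r>\epsilon$. Neither region meets the rim of the disk, and $S=O(|x|^{-4})$ at infinity. Since $S\cdot e_3=(\partial_zU)^2-|\nabla_yU|^2$, we find
\[
J(r)=\int_0^r\frac{s\,ds}{2\pi\epsilon^2(\epsilon^2-s^2)}\quad(r<\epsilon),\qquad
J(r)=\int_r^\infty\frac{ds}{2\pi s(s^2-\epsilon^2)}\quad(r>\epsilon).
\]
In both cases $J(r)=k(r/\epsilon)/(4\pi r^2)$.
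\end{proof}

Expanding the logarithm in \eqref{Lambda disk} gives, for $0<\operatorname{Re}s<4$,
\begin{equation}\label{mellin}
\tilde k(s):=\int_0^\infty k(t)\,t^{-s}\frac{dt}t=\sum_{l\ge1}\frac1l\Big(\frac1{2l+2-s}+\frac1{2l-2+s}\Big)=\sum_{l\ge1}\frac1{l^2-(1-s/2)^2}.
\end{equation}
The last series continues $\tilde k$ meromorphically, and $\tilde k(s)=s^{-1}+1+O(s)$ near $0$.

\subsection{Explicit Formulas for a Paraboloid}

\begin{lemma}\label{lem quadratic}
Let $\phi(y)=\frac12\II(y)$, where $\II(y)=\lambda_1y_1^2+\lambda_2y_2^2$. For distinct $s,t\in\overline{\D_\epsilon}$,
\[
L(s,t)=\frac H{4\pi}\Big(\log\frac{4\rho}{|s-t|}-\frac12\Big)+\frac{\lambda_1-\lambda_2}{16\pi}\,\frac{(s_1-t_1)^2-(s_2-t_2)^2}{|s-t|^2}+O(\epsilon).
\]
\end{lemma}

\begin{proof}
In \eqref{kernel}, replace $\D_\rho$ by the ellipse with foci $s,t$ and major semi-axis $\rho$. This changes $L$ by $O(\epsilon)$. Let $c=|s-t|/2$ and $e=(s-t)/|s-t|$, and use the elliptic coordinates
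\[
y':=y-\tfrac12(s+t)=c\,(\cosh\xi\cos\vartheta\;e+\sinh\xi\sin\vartheta\;e^\perp).
\]
Then $dy=|y-s||y-t|\,d\xi\,d\vartheta$ and $|y-s|+|y-t|=2c\cosh\xi$. The part of $y'\cdot\nabla\phi(y)$ that is odd in $y'$ integrates to zero, and the even part is $\II(y')$. With $c\cosh\xi_0=\rho$, the integral becomes
\[
\frac1{8\pi}\int_0^{\xi_0}\big(\II(e)+\II(e^\perp)\tanh^2\xi\big)d\xi=\frac1{8\pi}\big(2H\xi_0-\II(e^\perp)\tanh\xi_0\big).
\]
It remains to use $\xi_0=\log(2\rho/c)+O(c^2)$ and $\II(e^\perp)=H-\frac12(\lambda_1-\lambda_2)(e_1^2-e_2^2)$.
\end{proof}

\section{Asymptotic Expansion of the Mean Arrival Time}

\subsection{The Main Estimate}
We take $Y=\chi U$ in \eqref{shift}, where $U=U_K$. By \eqref{flat},
\[
\int|\nabla(\chi U)|^2=\I(K)+\int U^2|\nabla\chi|^2,\qquad \int v\,d\mu_K=\int\nabla U\cdot\nabla(\chi v).
\]
Hence, in any bi-Lipschitz chart,
\begin{equation}\label{identity}
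\T(\Psi(K))=\I(K)-\int\chi^2B\nabla U\cdot\nabla U+t_0(U)+\max_{v\in X_{\Psi(K)}}\big[2\ell_U(v)-\E(v)\big],
\end{equation}
where $t_0$ is regular and
\begin{align}\label{ell}
\ell_U(v)&:=\int v\,d\mu_K-\bar v-\E(\chi U,v)\\
&\phantom{:}=-\int B\nabla(\chi U)\cdot\nabla v+\int(v\nabla U-U\nabla v)\cdot\nabla\chi-\bar v .\nonumber
\end{align}
The functional $\ell_U$ is defined on all of $H^1(M)$ and vanishes on constants.

If the maximum in \eqref{identity} is taken over all of $H^1(M)$, the same calculation shows that the right side equals
\begin{equation}\label{energy}
\max_{v\in H^1(M)}\Big[2\Big(\int v\,d\mu_K-\bar v\Big)-\E(v)\Big]=\iint N(\Psi(s),\Psi(t))\,d\mu_K(s)\,d\mu_K(t).
\end{equation}

\begin{prop}\label{prop main}
In the chart of Section \ref{sec chart}, the following hold.

i) $|\T(\Gamma_K)-\I(K)-\Lambda(K)|\le C(Q(\epsilon)+\Sigma(K))$.

ii) Under \eqref{H} there is a constant $R^*$, independent of $K$, such that
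\[
|\T(\Gamma_K)-\I(K)-\Lambda(K)-R^*|\le C(E_p(\epsilon)+\Sigma(K)).
\]
Both estimates remain true when $\T(\Gamma_K)$ is replaced by \eqref{energy}.
\end{prop}

\begin{proof}
Let $X$ be $X_{\Gamma_K}$ or $H^1(M)$, according to the case. By \eqref{identity}, \eqref{B1} and Lemma \ref{lem linear}, the quantity to be estimated in i) is
\begin{equation}\label{three}
t_1(U)-\int\chi^2B_2\nabla U\cdot\nabla U+\max_{v\in X}\big[2\ell_U(v)-\E(v)\big],
\end{equation}
with $t_1$ regular. The maximum lies between $0$ and $\|\ell_U\|^2$. By \eqref{B} and \eqref{ell}, the absolute value of \eqref{three} is at most $C+C\int\gamma^2|\nabla U|^2$. Part i) follows from \eqref{far} and \eqref{weights}.

Now assume \eqref{H}, so that $\gamma\nabla\Phi\in L^2$. Define $\ell_\Phi$ by the second line of \eqref{ell}, with $\Phi$ in place of $U$. This is a bounded functional that vanishes on constants. So $\ell_\Phi=\E(w,\cdot)$ for some $w\in H^1(M)$, which does not depend on $K$. Put
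\[
R^*:=t_1(\Phi)-\int\chi^2B_2\nabla\Phi\cdot\nabla\Phi+\E(w).
\]
We compare this with \eqref{three} term by term. The first terms differ by $O(\epsilon)$, by \eqref{regular}. Splitting the integrals at $|x|=2\epsilon$ and using \eqref{far} and \eqref{weights}, we get
\begin{equation}\label{difference}
\int\gamma^2|\nabla(U-\Phi)|\big(|\nabla U|+|\nabla\Phi|\big)+\int\gamma^2m_\epsilon^{-p}|\nabla(U-\Phi)|^2\le C\big(E_p+\Sigma(K)\big).
\end{equation}
The first integral controls the difference of the terms containing $B_2$.

For the last terms, let $d=\ell_U-\ell_\Phi$. By \eqref{ell}, \eqref{far} and Poincar\'e's inequality,
\[
|d(v)|\le C\int\gamma\,|\nabla(U-\Phi)|\,|\nabla v|+C\epsilon\,\E(v)^{1/2}.
\]
Thus $\|d\|^2\le C(E_p+\Sigma(K))$ by \eqref{difference}. Lemma \ref{lem weighted} applies to $w$, with $f=-B\nabla\Phi$, and gives
\[
\int_{\B_{2\epsilon}}|\nabla w|^2\le C\int_{\B_{\rho/2}}m_\epsilon^p|\nabla w|^2\le CE_p .
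\]
Consequently,
\[
|d(w)|\le C\epsilon+C\int\gamma^2m_\epsilon^{-p}|\nabla(U-\Phi)|^2+C\int_{\B_{\rho/2}}m_\epsilon^p|\nabla w|^2\le C\big(E_p+\Sigma(K)\big).
\]
By Lemma \ref{lem max}, the maximum in \eqref{three} is $\E(w)+O(E_p+\Sigma(K))$.
\end{proof}

Apply the last assertion of the proposition to the disk, whose equilibrium measure is $d\mu_\epsilon=dy/(2\pi\epsilon\sqrt{\epsilon^2-|y|^2})$. With Lemmas \ref{lem carleson} and \ref{lem disk}, this identifies $R^*$ as a regular part of the Green's function:
\begin{equation}\label{Rstar}
R^*=\lim_{\epsilon\to0}\Big[\iint N\big((s,\phi(s)),(t,\phi(t))\big)\,d\mu_\epsilon(s)\,d\mu_\epsilon(t)-\frac1{4\epsilon}-\Lambda(\epsilon)\Big].
\end{equation}

\subsection{Proof of Theorems \ref{th disk} and \ref{th general}}
Theorem \ref{th general} follows from Proposition \ref{prop main} and Lemma \ref{lem carleson}. Together with Lemma \ref{lem disk}, it gives both estimates of Theorem \ref{th disk} for the window $\Gamma_D$, where $D=\overline{\D_\epsilon}$. It remains to pass to the geodesic disk, whose projection need not have any regularity.

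Let $K_0$ be the projection of $\Gamma_\epsilon$ to the $y$-plane, and let $K=K_0\cap(-K_0)$. Since the coordinates are normal and $\phi$ is Lipschitz, $\D_{c\epsilon}\subset K\subset K_0\subset D$ for some $c>0$. Hence
\[
\T(\Gamma_D)\le\T(\Gamma_\epsilon)\le\T(\Gamma_K).
\]
Put $\delta_\epsilon=\min(Q(\epsilon),E_2(\epsilon))$. By Proposition \ref{prop main} with $p=2$, it suffices to prove
\begin{equation}\label{geodesic}
|\I(K)-\I(D)|+\Sigma(K)+|\Lambda(K)-\Lambda(D)|\le C\delta_\epsilon .
\end{equation}

For almost every unit vector $e$, and all $r\le\epsilon$, the boundary curve above the segment from $0$ to $re$ has length at most
\[
r+C\int_0^\epsilon\big(|\nabla\phi(se)|^2+s^2\big)ds .
\]
Integrating over $e$ gives
\[
|D\setminus K|\le2|D\setminus K_0|\le C\epsilon\int_{\D_\epsilon}|y|^2q(y)\,dy\le C\epsilon^3\delta_\epsilon .
\]
By the theorem of P\'olya and Szeg\H{o} \cite{PS}, the disk has the least Newtonian capacity among planar sets of given area. That is, $\I(K)\le\frac14(\pi/|K|)^{1/2}$. As $|K|\ge c\epsilon^2$, we obtain $0\le\I(K)-\I(D)\le C\delta_\epsilon$.

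Let $Z=U_K-U_D$. By \eqref{flat}, $Z$ satisfies the hypothesis of Lemma \ref{lem neutral}, and $\int|\nabla Z|^2=\I(K)-\I(D)$. Therefore
\[
\int m_\epsilon^{-2}|\nabla Z|^2\le C\delta_\epsilon .
\]
Since $\gamma$ is bounded, Lemma \ref{lem carleson} gives $\Sigma(K)\le2\Sigma(D)+C\delta_\epsilon\le C\delta_\epsilon$. Finally, by Lemma \ref{lem linear} and \eqref{regular},
\begin{align*}
|\Lambda(K)-\Lambda(D)|&\le C\epsilon+C\int\gamma\,|\nabla Z|\big(|\nabla U_D|+|\nabla Z|\big)\\
&\le C\epsilon+C\int m_\epsilon^{-2}|\nabla Z|^2+C\int\gamma^2m_\epsilon^2|\nabla U_D|^2 .
\end{align*}
The last integral is $O(\delta_\epsilon)$, by Lemma \ref{lem carleson}, \eqref{far} and \eqref{weights}. This proves \eqref{geodesic}. \qed

\subsection{Proof of Corollary \ref{cor classical}}
Here $\omega(r)\le Cr$. So the error in Theorem \ref{th general} ii) for the set $\epsilon K$ is $O(\epsilon|\log\epsilon|)$, and it is $O(\epsilon)$ if $K=-K$.

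The term $\Lambda$ is linear in $\phi$. Write $\phi=\frac12\II+\psi$. The contribution of $\frac12\II$ is given by Lemma \ref{lem quadratic}. For $\psi$, use \eqref{Lambda S}, split the integral at $|x|=2\epsilon$, and apply \eqref{far}. Its contribution differs from the absolutely convergent integral $\int_{\D_\rho\times(0,\infty)}\nabla\psi\cdot S(\Phi)$ by at most
\[
C_K\Big(\epsilon^p+\int_0^\rho\eta(r)\min(1,\epsilon/r)^p\,\frac{dr}r\Big)=o(1).
\]
Collecting the constants, none of which depends on $K$, we obtain the expansion.

If $\phi\in C^{3,1}$ and $K=-K$, the cubic Taylor term of $\phi$ contributes zero to \eqref{Lambda S} by parity. The rest of $\psi$ satisfies the bound above with $\eta(r)=Cr^2$ and $p=2$. The total error is therefore $O(\epsilon)$. \qed

\section{The Range of Validity of the Expansions}

\subsection{Proof of Theorem \ref{th criterion}}
We pass to the variable $\sigma=\log(1/\epsilon)$. Let $\sigma_0=\log(1/\rho)$, and write
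\[
\kappa(\sigma):=k(e^\sigma)=1_{\sigma>0}+\kappa_0(\sigma).
\]
Then $\int|\kappa_0|e^{|\sigma|}d\sigma<\infty$, and $\int\kappa_0=1$ by \eqref{mellin}. Let $b_\delta(\sigma)=e^{-\delta|\sigma|}$, and note that
\begin{equation}\label{smooth}
\kappa*b_\delta'=b_\delta+\kappa_0*b_\delta' .
\end{equation}

\emph{Case (a).} The function $f(\sigma)=(h(e^{-\sigma})-H)1_{\sigma>\sigma_0}$ is bounded, and
\[
4\pi\Lambda(e^{-\sigma})=H(\sigma-\sigma_0+1)+f*\kappa(\sigma)+o(1).
\]
By Theorem \ref{th disk} ii), the expansion \eqref{classical} holds exactly when
\[
f*\kappa(\sigma)=\int_{\sigma_0}^\sigma f+f*\kappa_0(\sigma)
\]
has a finite limit at $+\infty$. It suffices to show that $f*\kappa_0\to0$ whenever either $\int_{\sigma_0}^\sigma f$ or $f*\kappa$ converges.

If $\int_{\sigma_0}^\sigma f$ converges, then the convolution of $f$ with any compactly supported step function tends to $0$. These functions are dense in $L^1$, so $f*\kappa_0\to0$.

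If $f*\kappa$ converges, then $f*(\kappa*b_1')\to0$, because $\int b_1'=0$. By \eqref{smooth}, the function $\kappa*b_1'$ is integrable, and its Fourier transform is
\[
\frac2{1+\tau^2}\big(1+i\tau\hat\kappa_0(\tau)\big)=\frac{2}{1+\tau^2}\;i\tau\,\tilde k(i\tau).
\]
At $\tau=0$ this equals $2$. For real $\tau\ne0$, \eqref{mellin} gives
\[
\operatorname{Im}\tilde k(i\tau)=-\tau\sum_{l\ge1}\big|l^2-(1-i\tau/2)^2\big|^{-2}\ne0 .
\]
Wiener's Tauberian theorem \cite[Chapter 9]{Rudin} states that if $f$ is bounded and $f*g\to0$ for one $g\in L^1$ whose Fourier transform has no zeros, then $f*g\to0$ for every $g\in L^1$. Hence $f*\kappa_0\to0$.

\emph{Case (b).} We show that each of the two conditions in the theorem implies (a).

Choose $C_1$ so that $\phi_+=\phi+C_1|y|^2$ is convex and $h_+=h+2C_1\ge1$. Then $\phi_+\ge0$. Its circular mean $\bar\phi_+(r)$ is convex, so $\bar\phi_+'(r)=rh_+(r)$ is nondecreasing. In particular,
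\begin{equation}\label{mono}
h_+(r)\le2\int_r^{2r}h_+(s)\frac{ds}s .
\end{equation}
By convexity and the Poisson formula for subharmonic functions,
\[
\|\nabla\phi_+\|_{L^\infty(\D_r)}\le r^{-1}\sup_{\D_{2r}}\phi_+\le Cr^{-1}\bar\phi_+(3r)\le C\bar\phi_+'(3r).
\]
Thus
\begin{equation}\label{omega h}
\omega(r)\le Crh_+(3r),
\end{equation}
and it is enough to prove that $h_+$ is bounded. If \eqref{criterion} converges, this is immediate from \eqref{mono}.

Suppose instead that \eqref{classical} holds. Define $\Lambda_+$ by \eqref{Lambda disk}, with $h_+$ in place of $h$. Then $\Lambda_+=\Lambda+\frac{C_1}{2\pi}\sigma+O(1)$. Since $k\ge0$, and $k\ge1$ on $(1,\infty)$,
\[
4\pi\Lambda_+(\epsilon)\ge\int_\epsilon^\rho h_+(r)\frac{dr}r\to\infty .
\]
Convexity and differentiability at $0$ give $\omega(r)\to0$. So by \eqref{omega h},
\[
Q(\epsilon)\le C\int_\epsilon^\rho\frac{\omega(r)^2}{r^2}dr\le C+C\int_\epsilon^{\rho/3}\omega(r)\,h_+(3r)\frac{dr}r=o(\Lambda_+(\epsilon)).
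\]
Theorem \ref{th disk} i) and \eqref{classical} now yield $\Lambda_+=O(\sigma)$. By \eqref{mono} and \eqref{omega h}, we get $h_+(r)\le C\log(1/r)$ and $\omega(r)\le Cr\log(1/r)$. Hence \eqref{H} holds.

Let $f_+(\sigma)=h_+(e^{-\sigma})1_{\sigma>\sigma_0}$, which grows at most linearly. By Theorem \ref{th disk} ii) and \eqref{classical},
\[
f_+*\kappa(\sigma)=(H+2C_1)\max(\sigma,0)+O(1)\qquad\text{on }\R .
\]
Therefore $f_+*(\kappa*b_\delta')$ is bounded for every $\delta>0$. For small $\delta$,
\[
|\kappa_0*b_\delta'|\le\delta\Big(\int|\kappa_0|e^{\delta|\sigma|}d\sigma\Big)b_\delta\le\tfrac12b_\delta .
\]
So $\kappa*b_\delta'\ge\frac12b_\delta$ by \eqref{smooth}. As $f_+\ge0$, the function $f_+*b_\delta$ is bounded. By \eqref{mono}, so is $h_+$. \qed

\subsection{Proof of Theorem \ref{th sharp}}
We twist a flat boundary in such a way that the domain meets every small sphere about $x^*$ in a hemisphere.

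Let $M_0\subset\R^3$ be a smooth compact domain that agrees with the upper half space near $0$. Fix a nonzero $\beta\in C_c^\infty((1,2))$, and let $r_j=2^{-j}$. For small numbers $\omega_j\ge0$ tending to $0$, put
\[
\vartheta(r)=\sum_{j\ge j_0}\omega_j\,\beta(r/r_j),\qquad a_j=\omega_j^2/r_j ,
\]
where $j_0$ is large. Let $\Psi(x)$ be the rotation of $x$ about the $x_1$-axis through the angle $\vartheta(|x|)$, and let $M=\Psi(M_0)$.

Near $0$ the boundary of $M$ is $\{x_3=x_2\tan\vartheta(|x|)\}$. It is invariant under $x\mapsto-x$, so $\phi$ is odd and $h\equiv0$. If $\omega_j\le\varpi(r_j)$, then $|\nabla\phi(y)|\le C\varpi(|y|)$ and $|\nabla^2\phi(y)|\le C\varpi(|y|)/|y|$. In particular, the boundary is $C^{1,\alpha}$ when $\varpi(r)=r^\alpha$.

With $D=\overline{\D_\epsilon}$ we have $\Gamma_\epsilon\subset\partial M\cap\{|x|\le\epsilon\}=\Psi(D)$. So it suffices to bound $\T(\Psi(D))$ from below. We use \eqref{identity} in the chart $\Psi$, with $U=U_D$. For large $j_0$ we have $\chi=1$ on the support of $B$.

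Let $\xi=\vartheta'(|x|)\,e_1\times x$ and $e_r=x/|x|$. Then $D\Psi$ is a rotation times $\Id+\xi e_r^T$. Hence $\Psi$ preserves volume, and
\[
B=-\xi e_r^T-e_r\xi^T+\xi\xi^T,\qquad B\nabla\Phi=-\Phi'\xi,
\]
where $\Phi'$ is the radial derivative. Thus $B\nabla U\cdot\nabla U=-2\,\partial_rU\,\xi\cdot\nabla U+(\xi\cdot\nabla U)^2$. The first term is odd in $x_2$ and integrates to zero.

For the second term, note that $|\xi|\le C\omega_j$ on the $j$th shell. If $r_j\ge2\epsilon$, use $\xi\cdot\nabla\Phi=0$ and \eqref{far}. If $r_j\le\epsilon/4$, use $|\nabla U|\le C\epsilon^{-2}$ on $\B_{\epsilon/2}$. On the remaining shells use $\int|\nabla U|^2=1/(4\epsilon)$. This gives
\[
\int B\nabla U\cdot\nabla U\le CP(\epsilon),\qquad P(\epsilon):=\sum_ja_j\min\Big(\frac\epsilon{r_j},\frac{r_j}\epsilon\Big)^2 .
\]

To bound the maximum in \eqref{identity} from below, choose $v_0\in C_c^\infty(\{1<|x|<2\})$, odd in $x_2$, such that
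\[
\int_{\R^3_+}\Phi'\,\beta'(|x|)\,(e_1\times x)\cdot\nabla v_0=-\int_{\R^2}\Phi'\,\beta'(|y|)\,y_2\,v_0(y,0)\,dy=1 .
\]
The first equality is the divergence theorem. Take $v=t\sum_{r_j\ge2\epsilon}\omega_jr_j^{-1}v_0(x/r_j)$. Then $v$ vanishes on $D$, and $\bar v=0$. By scaling and \eqref{far},
\[
\ell_U(v)\ge t\sum_{r_j\ge2\epsilon}a_j-CtP(\epsilon),\qquad \E(v)\le Ct^2\sum_{r_j\ge2\epsilon}a_j .
\]
Fixing a small $t>0$, we arrive at
\begin{equation}\label{lower}
\T(\Gamma_\epsilon)-\frac1{4\epsilon}\ge c\sum_{r_j\ge2\epsilon}a_j-CP(\epsilon)-C,
\end{equation}
with constants independent of the sequence $(\omega_j)$.

For i), take $\omega_j=\min(\varpi(r_j),r_j^{1/2})$. Then $a_j\le1$, so $P$ is bounded, while $\sum a_j=\infty$ by the hypothesis on $\varpi$. When $\varpi(r)=r^{1/2}$, the right side of \eqref{lower} is at least $c\log(1/\epsilon)-C$. This proves ii) for $\alpha=\frac12$.

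For $\alpha<\frac12$, fix a large integer $l$. Let $\omega_j=r_j^\alpha$ if $2l$ divides $j$, and $\omega_j=0$ otherwise. For such a multiple $j$, take $\epsilon=r_{j+l}$. Then
\[
P(\epsilon)\le4^{-l}\sum_{i\le j}a_i+C\,4^{-2\alpha l}a_j .
\]
If $l$ is large enough, \eqref{lower} is at least $\frac c2a_j-C\ge c'\epsilon^{2\alpha-1}-C$. \qed

\section{Rough Metrics and Higher Dimensions}

We now prove Theorem \ref{th holder}. Limits are taken along an arbitrary sequence of admissible pairs $(\epsilon,K)$ with $\epsilon\to0$. None of the limits will depend on the sequence, and this gives the asserted uniformity. We write $\jb=|x|+\epsilon$ and $U=U_K$.

\subsection{Mapping Properties of the Projection}

\begin{lemma}\label{lem projection}
For $|\beta|<n/2$, the operators $P_\beta=\jb^\beta\,\Pi_K\,\jb^{-\beta}$ are uniformly bounded on $L^2$. They converge strongly to $|x|^\beta\Pi|x|^{-\beta}$, where $\Pi$ is the orthogonal projection onto $\nabla\dot H^1$.
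\end{lemma}

\begin{proof}
Write $\Pi_K=\Pi-\Pi'$. After reflection, $\Pi$ is a matrix of products of Riesz transforms. The weights $\jb^{2\beta}$ have uniformly bounded $A_2$ constants, so $\jb^\beta\Pi\jb^{-\beta}$ is uniformly bounded \cite[Chapter V]{Stein}.

The range of the projection $\Pi'$ consists of gradients to which Lemma \ref{lem neutral} applies. Hence $(\jb/\epsilon)^{\pm\beta}\Pi'$ are uniformly bounded, and so are their adjoints. The same is then true of
\[
\jb^\beta\Pi'\jb^{-\beta}=(\jb/\epsilon)^\beta\Pi'\cdot\Pi'(\jb/\epsilon)^{-\beta}.
\]

It suffices to check convergence on smooth fields $f$ with compact support in the open half space. For these, $\Pi(\jb^{-\beta}f)$ converges pointwise and is bounded by $C(1+|x|)^{-n}$, so dominated convergence applies to the term with $\Pi$. By Lemma \ref{lem neutral} and duality, $\|\Pi'(\jb^{-\beta}f)\|_{L^2}\le C\epsilon^{n/2}$. Thus the term with $\Pi'$ has norm $O(\epsilon^{\beta+n/2})$, which tends to $0$.
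\end{proof}

\subsection{Proof of Theorem \ref{th holder}}
Define $U_j\in\dot H^1$ by $\nabla U_j=(-\Pi_KB^\circ)^j\nabla U$. These functions are constant on $K$. The operator $\Pi_KB^\circ$ is self-adjoint on the range of $\Pi_K$. Writing $\Lambda_0=\I(K)$ and using \eqref{flat}, we obtain
\begin{equation}\label{Uj}
U_j|_K=\Lambda_j,\qquad \int B^\circ\nabla U_i\cdot\nabla U_j=-\Lambda_{i+j+1}.
\end{equation}

\emph{Proof of i).} Put $b=\jb^{-\alpha}B^\circ$ and $F_s=1_{\B_{\rho/4}}\jb^s\nabla U$. The matrices $b$ are uniformly bounded and converge almost everywhere. By \eqref{far} and the bound on $\I(K)$, the field $F_s$ converges in $L^2$ if $2s>n-2$. Likewise $\|F_s\|^2=O(\epsilon^{2s+2-n})$ if $0\le2s<n-2$, and $\|F_s\|^2=O(|\log\epsilon|)$ if $2s=n-2$. For $j\ge1$ and any $s$,
\begin{equation}\label{chain}
B^\circ(\Pi_KB^\circ)^{j-1}\nabla U=\jb^{j\alpha-s}\,b\,P_{s-(j-1)\alpha}\,b\cdots P_{s-\alpha}\,b\,F_s .
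\end{equation}
Let $J$ be the least integer with $2J\alpha>n-2$, so that $(J-1)\alpha<n/2$. Lemma \ref{lem projection} has three consequences.

First, let $1\le j<2J$ and $s=j\alpha/2$. All the indices of $P$ in \eqref{chain} have modulus less than $n/2$, and
\begin{equation}\label{Lambda chain}
\Lambda_j=(-1)^j\big\langle F_s,\,b\,P_{\alpha-s}\,b\cdots P_{s-\alpha}\,b\,F_s\big\rangle .
\end{equation}
This gives the stated bounds for $\Lambda_j$. It also shows that $\Lambda_j$ converges if $j\alpha>n-2$.

Second, taking $j=J$ and $s=J\alpha$ in \eqref{chain} shows that $f:=B^\circ\nabla U_{J-1}$ converges in $L^2$.

Third, let $s=(n-1)/2$. Since $\jb^s\nabla U_j=-P_sB^\circ\jb^s\nabla U_{j-1}$, these fields converge in $L^2$ for each $j\ge1$. So $\nabla U_j$ converges in $L^1(\B_\rho)$ and in $L^2(\R^n_+\setminus\B_{\rho/4})$. The same holds for $j=0$, by \eqref{far} and the continuity of translations in $L^1$. By the Sobolev and Poincar\'e inequalities, $U_j$ converges in $L^2(\B_\rho\setminus\B_{\rho/4})$ and in $L^1(\B_\rho)$.

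Now let $Y=U_0+\dots+U_{J-1}$. For every $v\in\dot H^1$ that is constant on $K$, the sum telescopes:
\begin{equation}\label{Y}
\int(\Id+B^\circ)\nabla Y\cdot\nabla v=v|_K+\int f\cdot\nabla v .
\end{equation}
Taking $v=Y$ and using \eqref{Uj}, we find
\begin{equation}\label{sum}
2Y|_K-\int(\Id+B^\circ)\nabla Y\cdot\nabla Y=\sum_{0\le j<2J}\Lambda_j .
\end{equation}

Apply \eqref{shift} to the function $\chi Y$. The terms outside the maximum differ from \eqref{sum} by $-2\overline{\chi Y}$ and by integrals over $|x|>\rho/4$. All of these converge. By \eqref{Y}, tested with $\chi v$, the functional inside the maximum agrees on $X_{\Psi(K)}$ with
\[
\ell(v)=-\int f\cdot\nabla v-\bar v+\int_{|x|>\rho/4}\big(\nabla Y\cdot\nabla(\chi v)-A\nabla(\chi Y)\cdot\nabla v\big).
\]
This functional is defined on all of $H^1(M)$, vanishes on constants, and converges in norm. By Lemma \ref{lem max}, the maximum converges. Thus $\T(\Psi(K))-\sum_{j<2J}\Lambda_j$ has a finite limit. The terms with $j\alpha>n-2$ converge as well, and \eqref{holder exp} follows.

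\emph{Proof of ii).} Let $\alpha'=(n-2)/j\ge\alpha$, and take the metric $(1+|x|^{\alpha'})^{2/(n-2)}dx^2$ near $x^*$. Then $B=|x|^{\alpha'}\Id$.

Let $K=\overline{\D_\epsilon}$, and consider the square-integrable radial fields supported in $|x|\ge\epsilon$. They are gradients of functions constant on $K$, and they form a subspace invariant under $\Pi_KB^\circ$. This subspace contains $G_1=1_{|x|>\epsilon}\nabla\Phi$. It is orthogonal to $G_2=\nabla U-G_1$, because $\nabla U$ and $\nabla\Phi$ have the same flux through every half sphere of radius greater than $\epsilon$. Hence
\[
\Lambda_j=(-1)^j\int_{\epsilon<|x|<\rho/4}|x|^{n-2}|\nabla\Phi|^2+\big\langle G_2,(-\Pi_KB^\circ)^jG_2\big\rangle .
\]
As in \eqref{Lambda chain}, the last term is at most $C\|\jb^{(n-2)/2}G_2\|_{L^2}^2$ in absolute value, and this is $O(1)$ by \eqref{far}. The integral is a positive multiple of $\log(1/\epsilon)$, up to a constant.

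\emph{Proof of iii).} Replacing $\Psi(x)$ by $\Psi(\lambda x)$ multiplies $A$ by $\lambda^{n-2}$. So we can arrange that $c\,\Id\le A\le\Id$, and then $\|B\|_{L^\infty}<1$. The series $Y=\sum_{j\ge0}U_j$ converges in $\dot H^1$. It satisfies \eqref{Y} with $f=0$, and \eqref{sum} with the sum over all $j\ge0$.

Thus $Y$ is a multiple of the capacitary potential of $K$ for the operator $\operatorname{div}(\Id+B^\circ)\nabla$. It equals $\int G^\circ(\cdot,s)\,d\nu(s)$, where $\nu$ is a probability measure on $K$ and $G^\circ$ is the Neumann Green's function of this operator in $\R^n_+$. By reflection and \cite{LSW}, $G^\circ$ is continuous off the diagonal and $0\le G^\circ(x,s)\le C|x-s|^{2-n}$. Therefore $Y\to G^\circ(\cdot,0)$ in $L^1(\B_\rho)$ and locally uniformly away from $0$. By Caccioppoli's inequality on dyadic shells, $\nabla Y$ converges in $L^2(\R^n_+\setminus\B_{\rho/4})$.

These are the only properties of $Y$ used after \eqref{sum} in the proof of i). That argument shows that $\T(\Psi(K))-\sum_{j\ge0}\Lambda_j$ has a finite limit. \qed

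\begin{thebibliography}{99}

\bibitem{AKKL} H. Ammari, K. Kalimeris, H. Kang and H. Lee, \emph{Layer potential techniques for the narrow escape problem}, J. Math. Pures Appl. 97 (2012), 66--84.

\bibitem{BH} R. F. Bass and P. Hsu, \emph{Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains}, Ann. Probab. 19 (1991), 486--508.

\bibitem{CLNSV} L. Carillo, T. Leli\`evre, T. Normand, G. Stoltz and U. Vaes, \emph{The narrow escape problem in arbitrary dimension}, arXiv:2608.02212.

\bibitem{CF} X. Chen and A. Friedman, \emph{Asymptotic analysis for the narrow escape problem}, SIAM J. Math. Anal. 43 (2011), 2542--2563.

\bibitem{CWS} A. F. Cheviakov, M. J. Ward and R. Straube, \emph{An asymptotic analysis of the mean first passage time for narrow escape problems. Part II: The sphere}, Multiscale Model. Simul. 8 (2010), 836--870.

\bibitem{CS} W. Craig and C. Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. 108 (1993), 73--83.

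\bibitem{Dahlberg} B. E. J. Dahlberg, \emph{Poisson semigroups and singular integrals}, Proc. Amer. Math. Soc. 97 (1986), 41--48.

\bibitem{FNO} V. Felli, B. Noris and R. Ognibene, \emph{Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HS} D. Holcman and Z. Schuss, \emph{The narrow escape problem}, SIAM Rev. 56 (2014), 213--257.

\bibitem{KM} V. Kozlov and V. Maz'ya, \emph{Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary}, Ann. Mat. Pura Appl. 184 (2005), 185--213.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

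\bibitem{LBGHW} A. E. Lindsay, A. J. Bernoff, D. S. Grebenkov, J. G. Hoskins and M. J. Ward, \emph{Asymptotic analysis of the narrow escape and Berg--Purcell problems on general three-dimensional domains with reactive boundary patches}, arXiv:2608.08626.

\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.

\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations 250 (2011), 1137--1168.

\bibitem{Meyers} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{Milton} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

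\bibitem{NTrT} M. Nursultanov, W. Trad and L. Tzou, \emph{Narrow escape problem in the presence of the force field}, arXiv:2107.01403.

\bibitem{NTT} M. Nursultanov, J. C. Tzou and L. Tzou, \emph{On the mean first arrival time of Brownian particles on Riemannian manifolds}, J. Math. Pures Appl. 150 (2021), 202--240.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{SSH} A. Singer, Z. Schuss and D. Holcman, \emph{Narrow escape and leakage of Brownian particles}, Phys. Rev. E 78 (2008), 051111.

\bibitem{SSHE} A. Singer, Z. Schuss, D. Holcman and R. S. Eisenberg, \emph{Narrow escape, Part I}, J. Stat. Phys. 122 (2006), 437--463.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

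\end{thebibliography}

\end{document}
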